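\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\mah}{\mathfrak m}
\newcommand{\dd}{\mathbf d}
\newcommand{\mm}{\mathbf m}
\newcommand{\ep}{\varepsilon}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Initial-seed recursions and Mahler measures]{Initial-seed recursions and Mahler measures\\ for maps with the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Hone's conjecture that, for a map with the Laurent property, the logarithmic Mahler measures of the iterates grow at the rate given by the algebraic entropy.
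The conjecture is false, even for coefficient-free cluster maps.
We prove a corrected formula for every dominant map with the Laurent property: the entropy is the growth rate of the largest of three quantities, namely the Mahler measure, the multiplicity of cyclotomic factors, and the norm of the action on invariant monomials.
We deduce that the conjecture is true for cluster maps with coprime seeds, for polynomial automorphisms, and for non-monomial recurrences with squarefree terms.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the relation between two measures of complexity for a sequence of Laurent polynomials produced by iteration: the degree, which sees only exponents, and the Mahler measure, which also sees coefficients.
We first give some background on each.

A rational map has the \newword{Laurent property} if the components of all its iterates are Laurent polynomials with integer coefficients.
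The main supply of such maps comes from the cluster algebras of Fomin and Zelevinsky \cite{ca1,FZLP}.
Familiar examples are the rank-two, Markoff, and Somos-4 recurrences
\begin{equation}\label{examples}
\begin{gathered}
x_{n+2}x_n=x_{n+1}^b+1,\qquad x_{n+3}x_n=x_{n+1}^2+x_{n+2}^2,\\
x_{n+4}x_n=x_{n+1}x_{n+3}+x_{n+2}^2,
\end{gathered}
\end{equation}
where $b\ge1$.
The \newword{algebraic entropy} of a rational map, introduced by Bellon and Viallet \cite{BV}, is the exponential growth rate of the degrees of its iterates.
Its vanishing is a standard test for discrete integrability.
For maps with the Laurent property it has been studied through denominator vectors and tropical recursions; see for example \cite{Can,FH,IK}.

The (logarithmic) \newword{Mahler measure} of a nonzero Laurent polynomial $P$ in $N$ variables is
\[
\mah(P)=\int_{|x_1|=\cdots=|x_N|=1}\log|P(x)|,
\]
where the integral is against the Haar probability measure.
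Hone \cite{Hone} conjectured that, for dynamics with the Laurent property, the exponential growth rate of the Mahler measure equals the algebraic entropy.
His evidence consists of exact and numerical calculations for the three recurrences \eqref{examples}, together with a proof of linear asymptotics for the first one when $b=2$.
We know of no later progress on the conjecture.

The difficulty lies in bounding the Mahler measure from below.
No bound that grows with the degree holds for arbitrary polynomials, even irreducible ones: the measure of $1+x^n+y^n$ does not depend on $n$.
A proof must therefore use the dynamics.

Our approach comes from the work of Reading and Stella \cite{RS} on denominator vectors.
They play two recursions against each other, one that moves the final seed and one that moves the initial seed.
They observe that moving the initial seed requires keeping track of highest powers as well as lowest powers, that is, of the bounding box of the Newton polytope.
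Their recursions for these powers rest on the absence of cancellation in subtraction-free expressions.

For a general map $\varphi$, the two recursions are $\varphi^{n+1}=\varphi\circ\varphi^n$ and $\varphi^{n+1}=\varphi^n\circ\varphi$.
There are no subtraction-free expressions, but arithmetic provides a substitute.
A polynomial with small Mahler measure and no highly repeated cyclotomic factor has, at most complex points, roughly the size of its largest monomial.
The final-seed recursion carries this behavior from one iterate to the following ones.
The initial-seed recursion then becomes an exact recursion for limits of rescaled Newton polytopes, and we show that it has only the solutions that come from monomials.

The outcome is a formula for the entropy of every dominant map with the Laurent property.
It differs from Hone's by two terms, one for monomials and one for repeated cyclotomic factors.
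Both are negligible for large classes of maps, including \eqref{examples}.
However, the conjecture fails even within cluster algebras.
We give a cluster map on twelve variables whose entropy is the logarithm of Lehmer's number and whose iterates all have Mahler measure zero.

Several other ideas are borrowed.
Bounding the coefficients of an irreducible polynomial through its discriminant goes back to Mignotte \cite{Mig}, and bounds in several variables were given by Amoroso and Mignotte \cite{AM}.
That height cannot be small in two unrelated coordinate systems is the principle behind the theorems of Zhang and Zagier \cite{Zag,Zhang}.
For maps in one variable, it appears in the dynamical pairing of Petsche, Szpiro, and Tucker \cite{PST}.
Our results concern Mahler measures and degrees; we make no claim about the heights of individual rational orbits.

\section{Results}\label{results}

Let $R=\Z[x_1^{\pm1},\ldots,x_N^{\pm1}]$.
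For nonzero $P\in R$, write $-d_k(P)$ and $m_k(P)$ for the lowest and highest powers of $x_k$ in $P$.
These are the entries of the \newword{$\dd$-vector} and the \newword{$\mm$-vector} of \cite{RS}, and they are additive on products.
We measure the bounding box of the Newton polytope $\Newt(P)$ by its \newword{degree} and its \newword{width}:
\[
\deg P=\max_k\max\bigl(|d_k(P)|,|m_k(P)|\bigr),\qquad w(P)=\sum_k\bigl(d_k(P)+m_k(P)\bigr).
\]
The width is additive on products, and $w(P)\le2N\deg P$.
A \newword{cyclotomic factor} of $P$ is a factor $\Phi_r(x^a)$, where $\Phi_r$ is a cyclotomic polynomial and $a\in\Z^N$ is primitive.
Let $\kappa(P)$ be the largest multiplicity of a cyclotomic factor of $P$, or $0$ if there is none.
The words \emph{squarefree} and \emph{coprime} refer to the ring $R\otimes\Q$.

A \newword{Laurent map} is a dominant rational map $\varphi$ of $\C^N$ such that $x_{i;n}=x_i\circ\varphi^n$ lies in $R$ for all $i$ and all $n\ge0$.
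We do not assume that $\varphi$ is birational.
Set
\[
\delta_n=\max_i\deg x_{i;n},\qquad \mah_n=\max_i\mah(x_{i;n}),\qquad \kappa_n=\max_i\kappa(x_{i;n}).
\]
The degree of $\varphi^n$ as a map of projective space lies between $\delta_n$ and $2N\delta_n$, so the algebraic entropy is $\E=\lim\frac1n\log\delta_n$.
Hone's conjecture asserts the following property.

\medskip
\noindent
\textbf{Property H.} (Entropy in terms of Mahler measure).
\[
\lim_{n\to\infty}\frac1n\log\max(1,\mah_n)=\E.
\]
\medskip

Let $L$ be the lattice of those $a\in\Z^N$ such that $x^a\circ\varphi^n$ is a constant times a Laurent monomial for every $n\ge0$.
We call $L$ the lattice of \newword{invariant monomials}.
The rule $x^a\circ\varphi=(\text{constant})\cdot x^{Aa}$ defines an endomorphism $A$ of $L$.
We write $\|A^n\|$ for the operator norm on $L_\R=L\otimes\R\subseteq\R^N$ with respect to the maximum norm.
When $L=0$, this is $0$ for all $n\ge0$.

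Our main results are the next two theorems, proved in Section~\ref{general sec}.

\begin{theorem}\label{main}
For every Laurent map,
\[
\lim_{n\to\infty}\frac1n\log\max\bigl(1,\,\mah_n,\,\kappa_n,\,\|A^n\|\bigr)=\E.
\]
In particular, Property H holds whenever $\kappa_n$ and $\|A^n\|$ grow subexponentially, or at an exponential rate less than $\E$.
\end{theorem}

Without invariant monomials there is a sharper statement, which has content even when the entropy is zero.

\begin{theorem}\label{linear}
For a Laurent map with $L=0$, there is $c>0$ such that $\mah_n+\kappa_n+1\ge c\,\delta_n$ for all $n\ge0$.
\end{theorem}

To state the applications, we recall some terminology from \cite{ca3,ca4}.
A \newword{seed} consists of an extended cluster $(x_1,\ldots,x_N)$ and an $N\times N'$ integer matrix $B$, with $N'\le N$, whose top square block is skew-symmetrizable.
We assume throughout that $B$ has no zero column.
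\newword{Mutation} at $k\le N'$ changes $B$ by the usual rule and replaces $x_k$ by $x_k'=F_k/x_k$, where
\[
F_k=\prod_{i:\,b_{ik}>0}x_i^{b_{ik}}+\prod_{i:\,b_{ik}<0}x_i^{-b_{ik}}.
\]
The variables $x_k$ with $k>N'$ are \newword{frozen}, and the seed is \newword{coefficient-free} if $N'=N$.
By the Laurent Phenomenon, each cluster variable is an integer Laurent polynomial in each extended cluster, with no negative powers of frozen variables \cite[Theorem~3.1]{ca1}, \cite[Proposition~11.2]{ca2}.

A seed is \newword{coprime} if its binomials $F_k$ are pairwise coprime.
This holds when no two columns of $B$ are proportional.
If $B$ has rank $N'$, it holds for every seed reached by mutations \cite[Proposition~1.8]{ca3}.

Suppose a sequence of mutations, followed by a relabeling, carries $B$ to $\pm B$.
The \newword{cluster map} that sends the initial extended cluster to the final one is then a birational Laurent map.
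We prove the following two theorems in Section~\ref{special sec}.

\begin{theorem}\label{H holds}
Property H holds for each of the following.
\begin{enumerate}
\item\label{rec case} A Laurent map $(x_1,\ldots,x_N)\mapsto(x_2,\ldots,x_N,F)$ such that $F$ has more than one term and $\kappa_n$ grows subexponentially (for example, such that every $x_{i;n}$ is squarefree).
\item\label{aut case} A polynomial automorphism of $\C^N$ whose components have integer coefficients.
\item\label{cluster case} A cluster map whose defining sequence of mutations passes only through coprime seeds (for example, a cluster map with $B$ of full rank).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{H fails}
There is a coefficient-free cluster map with $N=12$ such that $\mah_n=0$ for all $n$ and $\E=\log\lambda$, where $\lambda=1.17628\ldots$ is Lehmer's number.
In particular, Property H fails for this map.
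\end{theorem}

The quantity $\mah_n$ is a maximum over a whole cluster.
For recurrences like \eqref{examples}, one would like to control each term separately.
A \newword{cluster recurrence} $x_{n+N}x_n=F(x_{n+1},\ldots,x_{n+N-1})$ is a coefficient-free cluster map given by mutation at $1$ followed by a cyclic relabeling; compare \cite{FM}.
The last theorem is proved in Section~\ref{single sec}.

\begin{theorem}\label{single}
For a cluster recurrence with a coprime initial seed, there is $c>0$ such that $\mah(x_n)+1\ge c\deg x_n$ for all $n\ge1$.
Furthermore, $\frac1n\log\max(1,\mah(x_n))$ converges to $\E$.
\end{theorem}

Theorem~\ref{single} applies to all three recurrences in \eqref{examples}.
We do not know whether its coprimality hypothesis can be dropped.

Two propositions carry most of the weight in Section~\ref{general sec}.
For the first, let $\ell(P)$ be the logarithm of the sum of the absolute values of the coefficients of $P$.

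\begin{proposition}\label{length}
There is a constant $C$, depending only on $N$, such that for all nonzero $P\in R$ and all $0<\ep\le1$,
\[
\ell(P)\le\ep\deg P+C\ep^{-C}\bigl(\mah(P)+\kappa(P)\bigr).
\]
\end{proposition}

The second describes all solutions of the initial-seed recursion for convex sets.
Write $\Log x=(\log|x_1|,\ldots,\log|x_N|)$, and write $h_\Delta(\xi)=\max_{a\in\Delta}\langle a,\xi\rangle$ for the support function of a nonempty compact convex set $\Delta\subset\R^N$.
Given a dominant map $f=(f_1,\ldots,f_N)$ with $f_i\in R$, let $L(f)$ be the lattice of those $a$ such that $\prod_if_i^{a_i}$ is a constant times a Laurent monomial, and call this monomial $x^{A_fa}$.

\begin{proposition}\label{rigid}
Suppose $\Delta$ and $\Delta'$ are nonempty compact convex sets such that
\begin{equation}\label{init rec}
h_{\Delta'}(\Log x)=h_\Delta(\Log f(x))
\end{equation}
whenever $x$ and $f(x)$ lie in $(\C^*)^N$.
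Then $\Delta\subseteq L(f)_\R$ and $\Delta'=A_f\Delta$.
\end{proposition}

\section{Proofs of general results}\label{general sec}

We prove Propositions~\ref{length} and~\ref{rigid} first, and then Theorems~\ref{main} and~\ref{linear}.
We use the following standard facts.
On products, $\mah$ is additive and $\ell$ is subadditive.
By Jensen's formula, a complex Laurent polynomial $P$ has $\mah(P)\ge\log|c|$ whenever $c$ is the coefficient at a vertex of $\Newt(P)$.
Together with Mahler's inequality \cite{Mahler}, this gives
\begin{equation}\label{Mahler ineq}
0\le\mah(P)\le\ell(P)\le\mah(P)+w(P)\qquad\text{for nonzero }P\in R.
\end{equation}
We also need a weak form of the Dobrowolski-type bound of Amoroso and David \cite{AD}.
(Their bound has a power of the logarithm of the degree in the denominator.)

\begin{theorem}\label{AD thm}
There is $c_N>0$ such that $\mah(Q)\ge c_N/w(Q)$ for every irreducible $Q\in R$ with $w(Q)\ge1$ and $\kappa(Q)=0$.
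\end{theorem}

The next lemma is a version of Mignotte's discriminant argument.

\begin{lemma}\label{Fourier}
Let $Q\in R$ be irreducible of width $W\ge1$, and let $u=\log|Q|$ on the unit torus.
For every nonzero $b\in\Z^N$, the Fourier coefficient $\hat u(b)$ satisfies
\[
|\hat u(b)|\le1+\sqrt{2W\bigl(\mah(Q)+\log2W\bigr)}.
\]
\end{lemma}

\begin{proof}
We may take $Q$ to be a polynomial not divisible by any variable.
Choose $k$ with $b_k\ne0$, and let $d\le W$ be the degree of $Q$ in $x_k$.
If $d=0$, then $\hat u(b)=0$, so assume $d\ge1$.
The discriminant of $Q$ with respect to $x_k$ is a nonzero integer polynomial in the other variables.
Fixing those variables at almost any point of their unit torus, we obtain a polynomial $q(x_k)$ of degree $d$ with distinct roots $\alpha_1,\ldots,\alpha_d$.

Set $\beta_i=\alpha_i$ if $|\alpha_i|\le1$ and $\beta_i=1/\overline{\alpha_i}$ otherwise, and let $p_s=\sum_i\beta_i^s$.
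For $|z|=1$ we have $\log|q(z)|=\mah(q)+\sum_i\log|1-\beta_i\bar z|$.
Thus the Fourier coefficients of $\log|q|$ at $\pm s$ have absolute value $|p_s|/2s$ for $s\ge1$.

Let $r=e^{-1/d}$.
Then
\[
\frac{|\alpha_i-\alpha_j|}{\max(1,|\alpha_i|)\max(1,|\alpha_j|)}\le|1-\beta_i\overline{\beta_j}|\le r^{-1/2}\,|1-r\beta_i\overline{\beta_j}|.
\]
The first inequality is an equality when exactly one of the two roots lies outside the unit circle.
Otherwise it says that $|\beta_i-\beta_j|\le|1-\beta_i\overline{\beta_j}|$, which holds on the closed unit disk.
The second follows from $|1-r\zeta|^2-r|1-\zeta|^2=(1-r)(1-r|\zeta|^2)$.

We take logarithms and sum over ordered pairs $i\ne j$.
The left side gives $\log|\operatorname{disc}q|-(2d-2)\mah(q)$.
On the right, the sum of $\log|1-r\beta_i\overline{\beta_j}|$ over \emph{all} pairs is $-\sum_sr^s|p_s|^2/s$, and each diagonal term is at least $\log(1-r)\ge-\log2d$.
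The factors $r^{-1/2}$ contribute at most $d/2\le d\log2d$.
Therefore
\[
\sum_{s\ge1}\frac{r^s|p_s|^2}{s}\le Y,\qquad\text{where }Y=(2d-2)\mah(q)-\log|\operatorname{disc}q|+2d\log2d.
\]
For $s\le d$ we have $r^s\ge1/e$, so $|p_s|/2s\le\sqrt Y$.
For $s>d$ we have $|p_s|/2s\le1$.

Now average over the other variables.
The average of $\mah(q)$ is $\mah(Q)$, and the average of $\log|\operatorname{disc}q|$ is nonnegative by \eqref{Mahler ineq}.
So the average of $Y$ is at most $2W(\mah(Q)+\log2W)$, and the lemma follows by concavity of the square root.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{length}]
Let $Q$, $W$, and $u$ be as in Lemma~\ref{Fourier}, with $Q$ a polynomial not divisible by any variable.
Set $\rho=e^{-\ep}$ and $K=\bigl(\frac{1+\rho}{1-\rho}\bigr)^N\le(3/\ep)^N$.
Since $\log|Q|$ is subharmonic in each variable, it is bounded by the Poisson integral of $u$.
That is, for $z$ on the unit torus,
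\[
\log|Q(\rho z)|\le\sum_{b\in\Z^N}\rho^{|b_1|+\cdots+|b_N|}\hat u(b)z^b\le\mah(Q)+K\sup_{b\ne0}|\hat u(b)|.
\]
The polynomial $Q$ has at most $(W+1)^N$ terms, each of total degree at most $W$.
By Cauchy's estimate and Lemma~\ref{Fourier},
\[
\ell(Q)\le N\log(W+1)+\ep W+\mah(Q)+K+K\sqrt{2W\bigl(\mah(Q)+\log2W\bigr)}.
\]
Since $K\sqrt{2WX}\le\ep W+K^2X/2\ep$ for $X\ge0$, we obtain
\[
\ell(Q)\le2\ep W+\Gamma\bigl(\mah(Q)+\log2W\bigr),
\]
where $\Gamma$ is $\ep^{-2N-1}$ times a constant depending on $N$.
Let $W_0=(2\Gamma/\ep)^2$.
There are three cases.
\begin{enumerate}
\item If $W\ge W_0$, then $\Gamma\log2W\le2\Gamma\sqrt W\le\ep W$, so $\ell(Q)\le3\ep W+\Gamma\mah(Q)$.
\item If $W<W_0$ and $Q$ is not cyclotomic, then $\ell(Q)\le(1+W_0^2/c_N)\,\mah(Q)$ by \eqref{Mahler ineq} and Theorem~\ref{AD thm}.
\item If $W<W_0$ and $Q$ is cyclotomic, then $\ell(Q)\le W_0$ by \eqref{Mahler ineq}.
Up to units there are at most $2W_0^2(2W_0+1)^N$ such $Q$, because $\Phi_r$ has degree at least $\sqrt{r/2}$.
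\end{enumerate}
Now factor $P$ into an integer, a Laurent monomial, and irreducible polynomials of positive width.
On the first two factors, $\ell$ agrees with $\mah$.
Adding the bounds, we get $\ell(P)\le3\ep\,w(P)+C\ep^{-C}(\mah(P)+\kappa(P))$ with $C$ depending only on $N$.
Finally, replace $\ep$ by $\ep/6N$ and enlarge $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rigid}]
Let $J=(\partial\log f_i/\partial\log x_j)$, and let $\Theta$ be the Laurent polynomial $f_1\cdots f_N\det(x_j\,\partial f_i/\partial x_j)$.
It is nonzero because $f$ is dominant.
On the set $V=\{x\in(\C^*)^N:\Theta(x)\ne0\}$, the map $f$ is a local biholomorphism into $(\C^*)^N$.
The set $V$ meets every fiber of $\Log$.

Call $\xi\in\R^N$ \emph{good} if its coordinates are linearly independent over $\Q$ and $h_{\Delta'}$ is differentiable at $\xi$.
Almost every $\xi$ is good.
Fix a good $\xi$, and let $b$ be the gradient of $h_{\Delta'}$ there.
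By homogeneity, $h_{\Delta'}$ has gradient $b$ along the whole ray $\R_{>0}\,\xi$.

Suppose $x\in V$ and $\Log x$ is on this ray.
Since $f$ is locally invertible and $\Log$ is a submersion, \eqref{init rec} shows that $h_\Delta$ is differentiable at $\Log f(x)$.
Its gradient $a(x)$ is a point of $\Delta$, and in particular it is real.
By the chain rule, the complex linear forms $\sum_ia_i(x)\,d\log f_i$ and $\sum_jb_j\,d\log x_j$ have the same real part at $x$, so they are equal.
Thus $a(x)=(J(x)^T)^{-1}b$.

We claim that the vector of rational functions $(J^T)^{-1}b$ is constant.
Write one of its entries as $g/\Theta$, with $g$ a Laurent polynomial.
The expression $\Theta\overline\Theta\,(g\overline\Theta-\overline g\Theta)$ is a finite sum $\sum c_{pq}x^p\bar x^q$, and it vanishes whenever $\Log x$ is on the ray.
Substituting $x_j=e^{s\xi_j+i\theta_j}$, we get
\[
\sum_{p,q}c_{pq}\,e^{s\langle p+q,\xi\rangle}e^{i\langle p-q,\theta\rangle}=0\qquad\text{for all }s>0\text{ and }\theta\in\R^N.
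\]
Because $\xi$ is good, distinct pairs $(p,q)$ give distinct exponential functions of $(s,\theta)$, so every $c_{pq}$ is zero.
Thus $g/\Theta$ is holomorphic and real on the connected set $V$, which proves the claim.

Call the constant vector $a$.
Then $\sum_ia_i\,d\log f_i=\sum_jb_j\,d\log x_j$ identically.
Taking residues, we find that $\sum_ia_i\ord_Q(f_i)=0$ for every irreducible complex Laurent polynomial $Q$.
This is a linear system with integer coefficients whose integer solutions form $L(f)$.
Hence $a$ lies in $\Delta_0=\Delta\cap L(f)_\R$.

A support function is attained at its gradient.
We have therefore shown that $h_\Delta$ and $h_{\Delta_0}$ agree at $\Log f(x)$ for all $x\in V$ with $\Log x$ good.
Such $x$ are dense in $V$, and $f(V)$ is dense in $(\C^*)^N$.
Thus $h_\Delta=h_{\Delta_0}$, so $\Delta\subseteq L(f)_\R$.

Finally, there is a linear form $\gamma$ on $L(f)_\R$ with $\langle a,\Log f(x)\rangle=\langle A_fa,\Log x\rangle+\gamma(a)$ for all $a\in L(f)_\R$.
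So \eqref{init rec} says that $h_{\Delta'}(\xi)=\max_{a\in\Delta}(\langle A_fa,\xi\rangle+\gamma(a))$ for all $\xi$.
Replacing $\xi$ by $s\xi$, dividing by $s$, and letting $s\to\infty$, we obtain $\Delta'=A_f\Delta$.
\end{proof}

To connect the two propositions, we measure how far a polynomial is from the size predicted by its Newton polytope.
Define the \newword{defect} of a nonzero $P\in R$ to be
\[
\tau(P)=\sup_{\xi\in\R^N}\int_{\Log x=\xi}\bigl|\log|P(x)|-h_{\Newt(P)}(\xi)\bigr|,
\]
again with Haar probability measure.
The function inside the absolute value is at most $\ell(P)$.
Its mean is nonnegative, because the coefficients at the vertices of $\Newt(P)$ are nonzero integers.
Therefore $\tau(P)\le2\ell(P)$.
That function is also additive on products, so $\tau(P/Q)\le\tau(P)+\tau(Q)$ whenever $P/Q\in R$.

Now fix a Laurent map $\varphi$, and set $\ell_n=\max_i\ell(x_{i;n})$ and $\tau_n=\max_i\tau(x_{i;n})$.

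\begin{lemma}\label{two recs}
There is a constant $C>1$ such that for all $n,k\ge0$,
\begin{gather}
\delta_{n+1}\le C\delta_n,\qquad\mah_{n+1}\le\mah_n+C\delta_n,\label{initial}\\
\tau_{n+k}\le C^{k+1}(\ell_n+1).\label{final}
\end{gather}
\end{lemma}

\begin{proof}
Suppose $P\in R$ is nonzero of degree $D$, that $f$ is a dominant map with components in $R$, and that $P\circ f\in R$.
Let $\Pi=(f_1\cdots f_N)^D$.
Then $\Pi\cdot(P\circ f)$ is a polynomial in the $f_i$, of degree at most $2D$ in each, with the same coefficients as $P$.
Dividing by $\Pi$ and using $\mah(\Pi)\ge0$, we obtain
\begin{equation}\label{subs}
\begin{gathered}
\deg(P\circ f)\le3D\sum_i\deg f_i,\qquad\mah(P\circ f)\le\ell(P)+2D\sum_i\ell(f_i),\\
\tau(P\circ f)\le2\ell(P)+6D\sum_i\ell(f_i).
\end{gathered}
\end{equation}
Applying the first two bounds and \eqref{Mahler ineq} to the initial-seed recursion $x_{i;n+1}=x_{i;n}\circ\varphi$ gives \eqref{initial}.
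In particular, $\delta_k$ and $\ell_k$ grow at most exponentially.
Applying the third bound to the final-seed recursion $x_{i;n+k}=x_{i;k}\circ\varphi^n$ gives $\tau_{n+k}\le2\ell_k+6N\delta_k\ell_n$, and \eqref{final} follows.
\end{proof}

\begin{proposition}\label{slow}
Suppose $\mathcal N$ is an infinite set of positive integers such that, for each fixed $j\ge0$, we have $\tau_{n+j}/\delta_n\to0$ as $n\to\infty$ in $\mathcal N$.
Then for every $k\ge0$,
\[
\limsup_{n\in\mathcal N}\,\delta_{n+k}/\delta_n\le\|A^k\|.
\]
\end{proposition}

\begin{proof}
Fix $k$, and shrink $\mathcal N$ so that the upper limit is a limit.
By \eqref{initial}, for fixed $i$ and $j$ the polytopes $\delta_n^{-1}\Newt(x_{i;n+j})$ stay in a bounded region.
By the Blaschke selection theorem and a diagonal argument, we may assume that they converge to compact convex sets $\Delta_{i;j}$ for all $i$ and all $j\ge0$.
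The hypothesis then implies that
\[
\delta_n^{-1}\log|x_{i;n+j}|\longrightarrow h_{\Delta_{i;j}}\circ\Log
\]
in $L^1$ on compact subsets of $(\C^*)^N$.
Shrinking $\mathcal N$ again, we may assume that all of these limits hold almost everywhere.

Since $\varphi^j$ is a local biholomorphism outside a hypersurface, it pulls null sets back to null sets.
We can therefore pass to the limit in $x_{i;n+j}=x_{i;n}\circ\varphi^j$, and we get
\[
h_{\Delta_{i;j}}(\Log x)=h_{\Delta_{i;0}}(\Log\varphi^j(x))
\]
for almost every $x$.
By continuity, this holds wherever both sides are defined.

Proposition~\ref{rigid} now says that $\Delta_{i;0}$ lies in $L(\varphi^j)_\R$ for every $j$.
The lattices $L(\varphi^j)$ are saturated in $\Z^N$ and their intersection is $L$, so these rational subspaces intersect in $L_\R$.
The same proposition then gives $\Delta_{i;k}=A^k\Delta_{i;0}$.
Since $\Delta_{i;0}\subseteq[-1,1]^N$, the result follows.
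\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
If the theorem fails, then $(\mah_n+\kappa_n+1)/\delta_n\to0$ along an infinite set $\mathcal N$.
Applying Proposition~\ref{length} with each fixed $\ep$, we see that $(\ell_n+1)/\delta_n\to0$ along $\mathcal N$.
By \eqref{final}, Proposition~\ref{slow} applies.
With $k=0$ and $L=0$, it says that $1\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{initial}, $\mah_n\le C(\delta_0+\cdots+\delta_{n-1})$.
Also $\kappa_n\le2N\delta_n$, because cyclotomic factors have positive width, and $\|A^n\|\le N\delta_n$, because extreme powers are additive.
Thus the upper limit is at most $\E$.

The bound on the lower limit is clear if $\E=0$, or if $\|A^k\|\ge e^{k\E}$ for all $k\ge1$.
So assume $\E>0$, and fix $k\ge1$ and $\gamma$ with $\|A^k\|<\gamma<e^{k\E}$.
Suppose, for a contradiction, that there is $\eta>0$ such that $\mah_n+\kappa_n\le e^{(\E-\eta)n}$ for infinitely many $n$.
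From now on, $n$ denotes a large integer with this property.

Apply Proposition~\ref{length} with $\ep$ chosen so that $\ep^{-C}=e^{\eta n/2}$.
Since $\delta_n=e^{\E n+o(n)}$, there is $\eta'>0$, independent of $n$, with $\ell_n+1\le e^{(\E-2\eta')n}$.
By \eqref{final}, there is $\theta>0$, independent of $n$, such that
\begin{equation}\label{window}
\tau_p\le e^{(\E-\eta')n}\qquad\text{for }n\le p\le(1+2\theta)n.
\end{equation}
Let $q=\lfloor\theta n/k\rfloor$.
Then $\delta_{n+qk}/\delta_n=e^{qk\E+o(n)}>\gamma^q$.
Hence there is $p=p(n)$ between $n$ and $(1+\theta)n$ with $\delta_{p+k}>\gamma\delta_p$.
Since $\delta_p\ge e^{\E n-o(n)}$, the bound \eqref{window} shows that the set of these integers $p(n)$ satisfies the hypothesis of Proposition~\ref{slow}.
That proposition gives $\gamma\le\|A^k\|$, a contradiction.
\end{proof}

\section{Entropy and Mahler measure for certain maps}\label{special sec}

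This section contains the proofs of Theorems~\ref{H holds} and~\ref{H fails}.

\subsection{Recurrences}

A recurrence has no invariant monomials unless it is itself monomial.

\begin{proof}[Proof of Theorem~\ref{H holds}\eqref{rec case}]
Suppose $0\ne a\in L$, and let $j$ be the largest index with $a_j\ne0$.
Then $x^a\circ\varphi^{N+1-j}$ is $F^{a_j}$ times a Laurent monomial.
This forces $F$ to have only one term.
Thus $L=0$, and Theorem~\ref{main} applies.
\end{proof}

Both hypotheses are needed, and so are both extra terms in Theorem~\ref{main}.
The recurrence $x_{n+2}=x_nx_{n+1}$ has positive entropy and $\mah_n=\kappa_n=0$.
For the birational recurrence
\[
x_{n+3}=x_{n+1}x_{n+2}-x_{n+2}^2/x_n,
\]
the ratios $y_n=x_{n+2}/(x_nx_{n+1})$ satisfy $y_{n+1}=1-y_n$.
Thus $x_n$ is a Laurent monomial times a power of $1-y_1$ whose exponent grows like the Fibonacci numbers.
Here the entropy is positive, while $\mah_n=0$ and $L=0$.

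\subsection{Polynomial automorphisms}

The remaining parts of Theorem~\ref{H holds} use the following criterion.

\begin{lemma}\label{criterion}
Suppose that for every $n$, the product $x_{1;n}\cdots x_{N;n}$ is squarefree, and every $x_{i;n}$ with only one term has degree $1$.
Then Property H holds.
\end{lemma}

\begin{proof}
We have $\kappa_n\le1$.
Let $a\in L$.
Since $x_{1;n},\ldots,x_{N;n}$ are pairwise coprime, each $x_{i;n}$ with $a_i\ne0$ has only one term.
So the entries of $A^na$ are bounded by $\sum_i|a_i|$.
Thus $\|A^n\|$ is bounded, and Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{H holds}\eqref{aut case}]
The components of a polynomial automorphism are irreducible polynomials, no two of them proportional.
Lemma~\ref{criterion} applies.
\end{proof}

\subsection{Coprime seeds}

The next lemma is close in spirit to the results on upper bounds in \cite{ca3}.
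We give a direct proof.

\begin{lemma}\label{squarefree}
If the extended cluster $(z_1,\ldots,z_N)$ is joined to the initial one by a path of coprime seeds, then $z_1\cdots z_N$ is squarefree as an element of $R$.
\end{lemma}

\begin{proof}
Fix an irreducible element of $R\otimes\Q$, with valuation $v$ and local ring $\mathcal O$.
All cluster variables lie in $\mathcal O$, and frozen variables are units.
We show by induction that each extended cluster $(z_1,\ldots,z_N)$ on the path is of one of two types.
\begin{enumerate}
\item[(a)] Every $z_i$ is a unit of $\mathcal O$.
\item[(b)] Some $z_k$ has $v(z_k)=1$, the other $z_i$ are units, and their residues generate a field of transcendence degree at least $N-2$ over $\Q$.
\end{enumerate}
The initial cluster has type (a).
Below, $F_j$ denotes an exchange binomial of the current seed.

Suppose the cluster has type (a).
By the Laurent Phenomenon in both directions, $\Q[x^{\pm1}][z^{-1}]=\Q[z^{\pm1}][x^{-1}]$.
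So $v$ is also the valuation of an irreducible element of $\Q[z^{\pm1}]$.
The binomial $F_j$ is squarefree in that ring, so $v(z_j')=v(F_j)\le1$.
The residues of all the $z_i$ generate a field of transcendence degree $N-1$.
Thus mutation at $j$ produces type (a) or (b).

Suppose the cluster has type (b).
Then $v(F_k)=v(z_k)+v(z_k')\ge1$.
The kernel of the residue map on $\Q[z_i^{\pm1}:i\ne k]$ is a prime of height at most one containing $F_k$, so it is generated by an irreducible factor of $F_k$.

First mutate at $j\ne k$.
If $F_j$ does not involve $z_k$, then it is a unit of $\mathcal O$ by coprimality.
If it does, then exactly one of its two terms is a unit, so again $F_j$ is a unit.
In both cases its residue lies in the field generated by the residues of the $z_i$ with $i\ne j,k$.
Thus $z'_j=F_j/z_j$ is a unit and the field in (b) is unchanged.

Now mutate at $k$.
We show that $v(F_k)=1$, so that the new cluster has type (a).
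Write $F_k$ as a unit times $1+y$, where $y=z^b$ with $b_k=0$ and $b_j\ne0$ for some $j$.
The form $\omega=\bigwedge_idx_i/x_i$ freely generates the module of $N$-forms of $\mathcal O$ over $\Q$, and mutations preserve $\omega$ up to sign.
Therefore
\[
b_jz_k\,\omega=\pm\,dz_k\wedge\frac{dy}{y}\wedge\bigwedge_{i\ne j,k}\frac{dz_i}{z_i}.
\]
If $1+y=z_k^2g$ with $g\in\mathcal O$, then $dz_k\wedge dy=z_k^2\,dz_k\wedge dg$.
The right side would then be divisible by $z_k^2$, but the left side is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{H holds}\eqref{cluster case}]
Repeating the defining sequence of mutations produces the same matrices up to sign and relabeling.
So Lemma~\ref{squarefree} gives the first hypothesis of Lemma~\ref{criterion}.

For the second, suppose a member $z_j$ of an extended cluster $z$ equals $cx^a$.
Then $a_k\ge0$ for all $k$.
For frozen $k$ this is part of the Laurent Phenomenon.
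For other $k$, a negative exponent would put $F_k$ in the denominator of $z_j$ after mutating the initial seed at $k$.
Each $x_k$ with $a_k>0$ divides $z_j$ in $\Q[z^{\pm1}]$, so it is a constant times a nonconstant Laurent monomial in $z$.
By the same argument, this monomial has nonnegative exponents.
Comparing total degrees in $z$ gives $\sum_ka_k=1$.
\end{proof}

\subsection{A counterexample}

The example uses pairs of vertices with the same exchange binomial.
Mutating both vertices of such a pair gives a reflection, as in the cluster description of $q$-Painlev\'e equations \cite{BGM}.
The sizes below are chosen to imitate a Coxeter element of $E_{10}$, whose spectral radius is known to be Lehmer's number \cite{McM}.
The proof does not depend on these interpretations.

\begin{proof}[Proof of Theorem~\ref{H fails}]
Take the quiver with vertices $p_0$, $q_0$, $r_0,r_1,r_2$, and $s_0,\ldots,s_6$, and with arrows
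\[
p_0\to r_i\to q_0\to s_j\to p_0\qquad\text{for all }i\text{ and }j.
\]
Mutation at $p_0$ creates arrows $s_j\to r_i$, and mutation at $q_0$ cancels them.
The result is the original quiver with the roles of these two vertices exchanged.
The same is true of mutation at $r_0$ followed by mutation at $s_0$.
These four mutations, with a relabeling, define a cluster map whose $n$th cluster is $(p_n,q_n,r_n,r_{n+1},r_{n+2},s_n,\ldots,s_{n+6})$.
Writing
\[
U_n=r_nr_{n+1}r_{n+2}+s_ns_{n+1}\cdots s_{n+6},\qquad V_n=p_n+q_n,
\]
the exchange relations are
\begin{equation}\label{ex1}
p_{n+1}q_n=q_{n+1}p_n=U_n,\qquad r_{n+3}s_n=s_{n+7}r_n=V_{n+1}.
\end{equation}
Substituting these into the definitions of $V_{n+1}$ and $U_{n+1}$, we find
\begin{equation}\label{ex2}
V_{n+1}=\frac{U_nV_n}{p_nq_n},\qquad U_{n+1}=\frac{U_nV_{n+1}}{r_ns_n}.
\end{equation}

Consider the fourteen quantities consisting of the $n$th cluster together with $U_n$ and $V_n$.
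By \eqref{ex1} and \eqref{ex2}, those at time $n+1$ are Laurent monomials in those at time $n$, with a fixed exponent matrix $T$.
Thus each $x_{i;n}$ is a Laurent monomial times $U_0^uV_0^v$ for some integers $u$ and $v$.
Since $\mah(U_0)=\mah(V_0)=0$, we have $\mah_n=0$.

The binomials $U_0$ and $V_0$ are irreducible and not associate.
So $u,v\ge0$, and additivity of extreme powers shows that the degree of $x^aU_0^uV_0^v$ is comparable to the norm of $(a,u,v)$.
Since $U_n$ and $V_n$ have degree at most $7\delta_n$, it follows that $\delta_n$ is comparable to the norm of $T^n$.
Therefore $\E$ is the logarithm of the spectral radius of $T$.

An eigenvector of $T$ with eigenvalue $t\neq0$ amounts to a nonzero solution, proportional to $t^n$, of the additive versions of \eqref{ex1} and \eqref{ex2}:
\begin{gather*}
tp+q=tq+p=U,\qquad t^3r+s=t^7s+r=tV,\\
(t-1)V=U-p-q,\qquad(t-1)U=tV-r-s.
\end{gather*}
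For $|t|>1$, all but the last equation are equivalent to
\[
p=q=V,\qquad U=(t+1)V,\qquad r=\frac{t(t^7-1)}{t^{10}-1}V,\qquad s=\frac{t(t^3-1)}{t^{10}-1}V.
\]
For $V\ne0$, the last equation then says that $t$ is a root of
\begin{multline*}
(t^2-1)(t^{10}-1)-t(t^3-1)(t^7-1)\\
=(t-1)^2\,(t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1).
\end{multline*}
The second factor is Lehmer's polynomial, whose only root outside the unit circle is $\lambda$.
\end{proof}

\section{Single terms of cluster recurrences}\label{single sec}

It remains to prove Theorem~\ref{single}.
The bound \eqref{final} needs information about a whole cluster, so it is not available here.
Instead we work directly with the bounding box, using the following result of Reading and Stella \cite[Proposition~2.5]{RS}.

\begin{proposition}\label{RS prop}
Let $z$ be a cluster variable in a coefficient-free cluster algebra.
Mutating the initial seed at $k$ replaces $d_k(z)$ by $m_k(z)$ and leaves the other entries of the $\dd$-vector unchanged.
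\end{proposition}

We use two further facts about $\dd$-vectors.
They satisfy the max-plus version of the exchange relations \cite[(7.7)]{ca4}, and the $\dd$-vector of a non-initial cluster variable has nonnegative entries \cite{CL}.
The first lemma says that denominators control the whole bounding box.
A comparison of this kind was predicted in \cite[Conjecture~3.4]{FH}.

\begin{lemma}\label{box}
For a cluster recurrence, there is $C>0$ such that $\deg x_n\le C\max_kd_k(x_n)$ whenever $x_n$ is not an initial cluster variable.
\end{lemma}

\begin{proof}
Extend the recurrence to all $n\in\Z$, let $t_s$ be the cluster $(x_{s+1},\ldots,x_{s+N})$, and set $e(j)=d_1(x_{j+1})$.
By shift symmetry, the entry at $x_i$ of the $\dd$-vector of $x_n$ with respect to $t_{i-1}$ is $e(n-i)$.
By Proposition~\ref{RS prop}, the same is true with respect to each $t_s$ with $i-N\le s\le i-1$.
In particular, $d_i(x_n)=e(n-i)$ for $1\le i\le N$.
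By the same proposition, the highest power of $x_i$ in $x_n$ with respect to $t_{i-1}$ is $e(n-i-N)$.

Let $M=\max_{1\le i\le2N}|e(n-i)|$.
For $0\le s<N$, we have shown that all powers $x_{s+1}^j$ in the expansion of $x_n$ in $t_s$ have $|j|\le M$.
Passing from $t_s$ to $t_{s+1}$ replaces $x_{s+1}^j$ by $F^jx_{s+N+1}^{-j}$, and terms with different $j$ cannot cancel.
So the highest power of each other variable changes by at most $M\deg F$.
Passing from $t_0$ to $t_{i-1}$, we obtain $|m_i(x_n)|\le M+(i-1)M\deg F$.
Thus $\deg x_n\le(1+N\deg F)M$.

The max-plus recursion writes $e(j)+e(j+N)$ as the maximum of two fixed linear forms in $e(j+1),\ldots,e(j+N-1)$.
Applying it $N$ times bounds $M$ by a constant times $\max_{1\le i\le N}|e(n-i)|$.
By nonnegativity, this maximum is $\max_id_i(x_n)$.
\end{proof}

The second lemma says that large denominators force large coefficients.
It uses an inequality of Schur \cite{Schur}: if a nonzero integer polynomial $p(y)$ of degree at most $D$ has a root of multiplicity at least $d$ at $y=-1$, then $d^2\le4D\,\ell(p)$.

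\begin{lemma}\label{denominator}
If $z$ is a cluster variable and $d=d_k(z)>0$, then $\ell(z)\ge d^2/(8\deg z)$.
\end{lemma}

\begin{proof}
Let $P$ be the coefficient of $x_k^{-d}$ in $z$.
After mutation of the initial seed at $k$, the coefficient of $(x_k')^d$ is $P/F_k^d$.
By the Laurent Phenomenon, $F_k^d$ divides $P$.
Write $F_k$ as a monomial times $1+y$, with $y=x^b$ and $b\ne0$, and group the terms of $P$ according to the cosets of $\Z b$ in $\Z^N$.
Each nonzero group is a Laurent monomial times an integer polynomial $p(y)$ that is divisible by $(1+y)^d$ and has degree at most $2\deg z$.
Since $\ell(p)\le\ell(z)$, Schur's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Initial cluster variables have degree $1$, so for the first assertion we may ignore them.
For the other terms, Lemmas~\ref{box} and~\ref{denominator} give $\ell(x_n)\ge c'\deg x_n$, with $0<c'\le1$ independent of $n$.
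All seeds along the recurrence are coprime, so $\kappa(x_n)\le1$ by Lemma~\ref{squarefree}.
Proposition~\ref{length} with $\ep=c'/2$ now gives $\mah(x_n)+1\ge c\deg x_n$ for some $c>0$.

Since $x_{n+1}=x_n\circ\varphi$, the first bound in \eqref{subs} shows that $\deg x_{n+1}/\deg x_n$ is bounded.
Hence $\deg x_n$ is comparable to $\delta_{n-1}=\max(\deg x_n,\ldots,\deg x_{n+N-1})$, and the lower limit of $\frac1n\log\max(1,\mah(x_n))$ is at least $\E$.
The upper limit is at most $\E$ by Theorem~\ref{main}, because $\mah(x_n)\le\mah_{n-1}$.
\end{proof}

\end{document}
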